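\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\ }
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\hf}{\tfrac12}

\begin{document}

\begin{center}
{\large\bf A note on oscillations in shifted convolution sums\\
and in the mean square of automorphic $L$-functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} Motohashi showed that the shifted convolution sums behind the mean square of an automorphic $L$-function can be expressed by inner products, whatever the underlying cusp form. Complete spectral expansions followed, but they do not tell whether their cuspidal part is really present. We prove that it is, for every Hecke cusp form on the modular group, holomorphic or not. For every fixed shift the shifted convolution sum of length $X$ is $\Omega_\pm(X^{1/2}\log\log\log X)$, so exact square-root cancellation always fails. The error term in the mean square is $\Omega_\pm(T^{1/2})$. Neither result assumes anything about central values or about the multiplicities of eigenvalues.

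\smallskip\noindent{\small 2020 Mathematics Subject Classification: 11F66, 11F72, 11N37}

\head{1. Basic notation.}
This section fixes the notation and records the known facts that we use. The results are stated in the second section and proved in the remaining three.

Let $\varGamma=\mathrm{PSL}(2,\mathbb Z)$. We fix an irreducible cuspidal subspace $V$ of $L^2(\varGamma\backslash\mathrm{PSL}(2,\mathbb R))$ on which the Hecke operators act by scalars $\lambda(n)$. These are real, and we put
$$L_V(s)=\sum_{n\ge1}\lambda(n)n^{-s}.$$
Up to a constant factor this is the function studied in [16]. The letter $c$ denotes positive constants, not always the same. These and the implied constants may depend on $V$, on $\varepsilon$, and on any integer that has been fixed.

If $V$ is in the discrete series, let $k$ be its weight, which is even, and put
$$\iota=1,\qquad \omega(y)=y^{(k-1)/2}e^{-2\pi y},\qquad \lambda(-n)=0\quad(n\ge1).$$
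If $V$ is in the principal series, with Laplace eigenvalue $\frac14+\nu^2$, $\nu>0$, put
$$k=0,\qquad\iota=2,\qquad\omega(y)=K_{i\nu}(2\pi y),\qquad\lambda(-n)=\pm\lambda(n),$$
the sign being the parity of $V$. In both cases let
$$\psi(x+iy)=\sqrt y\sum_{n\ne0}\lambda(n)\omega(|n|y)e^{2\pi inx},\qquad F=|\psi|^2 .$$
Then $F$ is $\varGamma$-invariant, even in $x$, and of exponential decay at the cusp. Its $m$th Fourier coefficient is
\begin{equation}\tag{1}
F_m(y)=y\sum_{n\ne0,-m}\lambda(n)\lambda(n+m)\,\omega(|n|y)\,\omega(|n+m|y).
\end{equation}

We write $W=\omega^2$. In the two cases its Mellin transform $\widetilde W(s)$ equals, respectively,
$$(4\pi)^{1-k-s}\Gamma(s+k-1),\qquad
\frac{\Gamma(\frac s2)^2\,\Gamma(\frac s2+i\nu)\,\Gamma(\frac s2-i\nu)}{8\pi^{s}\,\Gamma(s)}.$$
It has no zeros for $\Re s>0$. By the formulas of Stirling and Legendre,
\begin{equation}\tag{2}
\widetilde W(s)=c\,(4\pi)^{-s}\Gamma(s+k-1)\bigl(1+O(|s|^{-1})\bigr)
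\end{equation}
as $|s|\to\infty$ in a vertical strip.

Let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, and
$$D(s)=\sum_{n\ge1}\frac{\lambda(n)^2}{n^s}=\frac{\zeta(s)L(s,\mathrm{sym}^2V)}{\zeta(2s)},\qquad
\Lambda(s)=\iota\,\xi(2s)\widetilde W(s)D(s).$$
By Rankin--Selberg theory, $D$ has a simple pole at $s=1$, $\sum_{n\le x}\lambda(n)^2\asymp x$, and $\Lambda(s)=\Lambda(1-s)$. The function $\Lambda$ is a constant multiple of the completion of $\zeta(s)L(s,\mathrm{sym}^2V)$.

Let $u_j$ run over an orthonormal basis of real, even Hecke--Maass cusp forms,
$$u_j(x+iy)=\rho_j\sqrt y\sum_{n\ne0}\lambda_j(|n|)K_{i\kappa_j}(2\pi|n|y)e^{2\pi inx},\qquad\kappa_j>1.$$
The letter $\kappa$ will run over the {\it distinct} values of the $\kappa_j$. There are $O(H^2)$ of them up to $H$. Put
$$b_j=\rho_j\langle F,u_j\rangle,\qquad
b(r)=\frac{\Lambda(\frac12+ir)}{\pi\,\xi(1+2ir)\,\xi(1-2ir)},\qquad
\eta_r(m)=\sum_{ad=m}(a/d)^{ir}.$$
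These numbers are real for real $r$, and $b(r)\ll r^2$ near $r=0$. The spectral expansion of $F$ gives, for $m\ge1$,
\begin{equation}\tag{3}
\frac{F_m(y)}{\sqrt y}=\sum_jb_j\lambda_j(m)K_{i\kappa_j}(2\pi my)
+\int_0^\infty b(r)\eta_r(m)K_{ir}(2\pi my)\,dr .
\end{equation}

We need two estimates, valid for $H\ge1$. It is known that
$$\sum_{\kappa_j\le H}|\langle F,u_j\rangle|^2e^{\pi\kappa_j}\ll H^{2k+\varepsilon},\qquad
\sum_{\kappa_j\le H}|\rho_j\lambda_j(m)|^2e^{-\pi\kappa_j}\ll_m H^2 .$$
For the first bound see [4] if $k>0$, and [8] or [1] if $k=0$. The second is Kuznetsov's; see [15, Chapter 2]. Hence
\begin{equation}\tag{4}
\sum_{\kappa_j\le H}|b_j\lambda_j(m)|\ll_m H^{k+1+\varepsilon}.
\end{equation}
Next, (2) gives $b(r)\ll r^{k-1+\varepsilon}|\zeta(\frac12+ir)L(\frac12+ir,\mathrm{sym}^2V)|$ for $r\ge1$. We use Weyl's bound $\zeta(\frac12+ir)\ll r^{1/6+\varepsilon}$, the fourth moment of $\zeta$, and the standard mean square bound $H^{3/2+\varepsilon}$ for an automorphic $L$-function of degree three. Cauchy's inequality then yields
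\begin{equation}\tag{5}
\int_H^{2H}|b(r)|\bigl(1+|\zeta(\hf+ir)|^2\bigr)dr\ll H^{k+5/12+\varepsilon}.
\end{equation}
These bounds, together with $|K_{ir}(x)|\le e^{-r}K_0(x/2)$ for $r,x>0$, justify the termwise integrations of (3) made below.

\head{2. The question.}
Good [5] for the discrete series, and Jutila [9] for the principal series, proved that
\begin{equation}\tag{6}
\int_0^T|L_V(\hf+it)|^2dt=T(A_V\log T+B_V)+E_V(T),\qquad E_V(T)\ll T^{2/3+\varepsilon}.
\end{equation}
The non-diagonal part of this integral is built from the sums
$$S_m(X)=\sum_{n\le X}\lambda(n)\lambda(n+m),$$
which are known to be $O_m(X^{2/3+\varepsilon})$; see [8].

Motohashi [16] used the Kirillov map to express the corresponding Dirichlet series by inner products, for any $V$, in a region of absolute convergence. Blomer and Harcos [2] continued these series to $\Re s>\frac12$ by a complete spectral expansion. Motohashi [17] then obtained the expansion of the mean square at the central point, extending his treatment [14] of the discrete series. Blomer, Jana and Nelson [3] made the integral transforms explicit.

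These expansions suggest that $S_m$ and $E_V$ are roughly of square-root size. To show that they are not smaller, one has to know that some eigenvalue makes a non-zero contribution. The contributions are
$$\beta(\kappa)=\sum_{\kappa_j=\kappa}b_j\lambda_j(m),\qquad
\alpha(\kappa)=\sum_{\kappa_j=\kappa}b_jL(\hf,u_j),$$
respectively. In the analogous problems for $\zeta(s)^2$, the $b_j$ are essentially squares of central values, and so have a fixed sign. There, $\Omega$-results of square-root size are known for the fourth moment [6], [15] and for the additive divisor problem [13], [10]. For a cusp form the signs of the $b_j$ are unknown, and so are the dimensions of the eigenspaces. Thus even the non-vanishing of many $b_j$ would not settle the matter. We have not found an unconditional result of this kind for general $V$ in the literature.

\stmt{Theorem 1.}{\it For every $V$ and every $m\ge1$,
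$$S_m(X)=\Omega_\pm\bigl(X^{1/2}\log\log\log X\bigr).$$}

\stmt{Theorem 2.}{\it For every $V$ we have
\begin{equation}\tag{7}
\sum_\kappa\kappa^{-k-1/2}|\alpha(\kappa)|=\infty
\end{equation}
and $E_V(T)=\Omega_\pm(T^{1/2})$. More precisely, for both signs and all large $X$,
\begin{equation}\tag{8}\int_1^X\max\{\pm E_V(T),0\}\,T^{-3/2}dT\gg\log X .
\end{equation}
If, in addition, the $\kappa$ are linearly independent over $\mathbb Q$, then $E_V(T)T^{-1/2}$ is unbounded above and below.}

\medskip
In place of positivity we use singularities. We continue a spectral identity to the edge of its domain, where the arithmetic side becomes singular. By (5) the continuous spectrum is too small to produce the singularity, so the cuspidal spectrum must do so.

For $S_m$ this yields more. The almost periodic series attached to $S_m$ has a jump for each non-zero term of the sum. At the mirror image of each jump it has a {\it logarithmic} singularity, and recurrence carries the resulting large values to large $X$.

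The last step is Littlewood's method [12]. Phillips and Rudnick [18] applied it to the hyperbolic spectrum, in a problem with positive coefficients, and Kaczorowski and Wiertelak [11] developed it in terms of boundary values. The integral along a ray in Section 5 goes back to Good [5]; compare also [19]. The passage to complex points is familiar from [20] and [1], where it serves for upper bounds.

\head{3. A smoothing device.}
Both problems come to us with the weight $W$. We replace it by the positive kernel
$$G_H(u)=\frac H{\sqrt{2\pi}}\,e^{-H^2u^2/2},\qquad H\ge1 .$$

\stmt{Lemma 1.}{\it Let $\mu$ be a real measure on $[1,\infty)$ with $|\mu|([1,t])\ll t^{3/2}$. Put $f(u)=e^{-u/2}\mu([1,e^u])$, with $f(u)=0$ for $u<0$. Suppose that
\begin{equation}\tag{9}
e^{-u/2}\int W(te^{-u})\,d\mu(t)=\Re\sum_\kappa C(\kappa)e^{i\kappa u}+\Delta(u),
\end{equation}
where $\sum|C(\kappa)|<\infty$ and $\Delta(u)\to0$ as $u\to+\infty$. Put
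$$R(\kappa)=\frac{C(\kappa)}{(\frac12+i\kappa)\widetilde W(\frac12+i\kappa)},\qquad
P_H(u)=\Re\sum_\kappa R(\kappa)e^{i\kappa u-\kappa^2/(2H^2)} .$$
Then the following hold.

{\rm(i)} For fixed $H$ we have $(f*G_H)(u)=P_H(u)+o(1)$ as $u\to+\infty$.

{\rm(ii)} If $\Delta(u)\ll1/u$ for $u\ge1$, the error in {\rm(i)} is $O(e^{3H^2}/u)$, uniformly for $u\ge2$ and $H\ge1$.

{\rm(iii)} If some $C(\kappa)\ne0$, then $\int_0^U\max\{\pm f(u),0\}du\gg U$ for both signs and all large $U$.}

\pf Let $\Phi(u)$ be the left side of (9). Put $h(v)=e^{-v/2}W(e^{-v})$. Put $h_0(v)=e^{-v/2}$ for $v\ge0$, and $h_0(v)=0$ otherwise. Then
$$\Phi(u)=\int h(u-\log t)\frac{d\mu(t)}{\sqrt t},\qquad
f(u)=\int h_0(u-\log t)\frac{d\mu(t)}{\sqrt t}.$$
For $\Re z>-\frac12$, the two-sided Laplace transforms of $h$ and $h_0$ are $\widetilde W(\frac12+z)$ and $(\frac12+z)^{-1}$. Hence $h*M=h_0*G_H$, where
$$M(v)=\frac1{2\pi i}\int_{(0)}\frac{e^{z^2/(2H^2)}\,e^{zv}}{(\frac12+z)\widetilde W(\frac12+z)}\,dz .$$
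By (2), $1/\widetilde W(\frac12+z)\ll e^{2|\Im z|}$ for $-\frac14\le\Re z\le2$. Moving the contour to the edges of this strip, we get
$$M(v)\ll e^{3H^2}\min\{e^{-v/4},e^{2v}\}.$$
So Fubini's theorem applies, and
$$f*G_H=\Phi*M=P_H+\Delta*M .$$
The function $\Delta$ is bounded on $\mathbb R$, because $W$ decays exponentially. Splitting the integral $\int\Delta(u-v)M(v)dv$ at $v=u/2$ gives (i) and (ii).

In (iii), $P_1$ is a non-zero uniformly almost periodic function with mean value zero. Thus $\max\{\pm P_1,0\}$ has positive mean value. Integrate the inequality
$$\max\{\pm f*G_1,0\}\le\max\{\pm f,0\}*G_1$$
over $[0,U/2]$, and use (i). Since $f(u)\ll e^u$, the values of $f$ beyond $U$ contribute $O(1)$.\eop

\head{4. Shifted sums.}
We fix $m\ge1$ and write $a_n=\lambda(n)\lambda(n+m)$ for $n\ge1$. In this section $\mu$ has mass $a_n$ at $n$, so that $f(u)=e^{-u/2}S_m(e^u)$. We read $i^a$ as $e^{\pi ia/2}$.

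\stmt{Lemma 2.}{\it The relation {\rm(9)} holds with $\Delta(u)\ll1/u$ and
$$C(\kappa)=\iota^{-1}\beta(\kappa)\Gamma(i\kappa)(\pi m)^{-i\kappa}.$$
Moreover
\begin{equation}\tag{10}
R(\kappa)=c\,\beta(\kappa)(i\kappa)^{-k-1/2}(4/m)^{i\kappa}\bigl(1+O(\kappa^{-1})\bigr),
\qquad\sum_{\kappa\le H}|R(\kappa)|\ll H .
\end{equation}}

\pf Both $\omega(y)$ and $y\omega'(y)$ are $O(e^{-y})$ for $y>0$. Hence
$$\omega((n+m)y)=\omega(ny)+O(n^{-1}e^{-ny}).$$
In the principal series, the terms of (1) with $n<-m$ repeat those with $n>0$, and the terms with $-m<n<0$ contribute $O(y)$. So in both cases
$$F_m(y)=\iota y\sum_{n\ge1}a_nW(ny)+O\bigl(y\log(2/y)\bigr),\qquad 0<y\le1 .$$

In (3) we insert
$$K_{ir}(x)=\Re\bigl(\Gamma(ir)(x/2)^{-ir}\bigr)+O\bigl(|\Gamma(ir)|x^2\bigr),\qquad r>0,\quad 0<x\le1 .$$
The function $b(r)\eta_r(m)\Gamma(ir)$ is smooth on $[0,\infty)$, and it decays exponentially together with its derivative. By partial integration, the integral in (3) is therefore $O(1/\log(1/y))$ as $y\to0$. With $y=e^{-u}$ this proves the first assertion. Then (10) follows from (2) and (4).\eop

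The next lemma is the main point.

\stmt{Lemma 3.}{\it Fix $n\ge1$. Define $v_n>0$ by $\cosh v_n=1+2n/m$, and put $u_n^*=-v_n-\log(4/m)$. Then, for $0<\delta\le\frac12$,
$$\sum_\kappa R(\kappa)e^{i\kappa u_n^*-\kappa\delta}=c\,a_n\log(1/\delta)+O(1).$$}

\pf For $0<\phi\le\pi/2$ let
$$J(\phi)=\int_0^\infty F_m(y)\,y^{-1/2}e^{-2\pi my\cos\phi}dy .$$
We use (3) and the classical integral
$$\int_0^\infty K_{ir}(x)e^{-x\cos\phi}dx=\frac{\pi\sinh r\phi}{\sin\phi\,\sinh\pi r}.$$
This gives
\begin{equation}\tag{11}
2m\sin\phi\;J(\phi)=\sum_\kappa\beta(\kappa)\frac{\sinh\kappa\phi}{\sinh\pi\kappa}
+\int_0^\infty b(r)\eta_r(m)\frac{\sinh r\phi}{\sinh\pi r}\,dr .
\end{equation}
By (4) and (5), the right side is holomorphic for $0<\Re\phi<\pi$.

On the other hand, put $\omega_1(y)=e^{2\pi y}\omega(y)$. By (1),
\begin{equation}\tag{12}
J(\phi)=\sum_{l\ne0,-m}\lambda(l)\lambda(l+m)J_l(Z_l),\qquad
Z_l=2\pi\bigl(|l|+|l+m|+m\cos\phi\bigr),
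\end{equation}
where
$$J_l(Z)=\int_0^\infty y^{1/2}\omega_1(|l|y)\,\omega_1(|l+m|y)e^{-Zy}dy .$$
The function $\omega_1$ is holomorphic for $|\arg y|<\pi$. There it is $O(|y|^{(k-1)/2})$, and it equals $c\,y^{(k-1)/2}(1+O(|y|^{-1}))$ when $|y|\ge1$. We turn the path of integration to the ray $\arg y=-\arg Z$. This continues $J_l$ to $|\arg Z|<\pi$, and shows that there
$$J_l(Z)\ll|l(l+m)|^{(k-1)/2}|Z|^{-k-1/2}$$
uniformly in $l$. For fixed $l$ and $Z\to0$ it also gives
$$J_l(Z)=c\,Z^{-k-1/2}\bigl(1+O(|Z|^{1/2})\bigr).$$
In the strip $0<\Re\phi<\pi$ we have $\cos\phi\notin(-\infty,-1]$, so that $Z_l\notin(-\infty,0]$. The terms of (12) are locally $O(|\lambda(l)\lambda(l+m)|\,|l|^{-3/2})$. Thus (12) is holomorphic in the strip, and (11) holds throughout it.

Now take $\phi=\pi-\delta+iv_n$ with $\delta$ small. Then
$$\cos\phi=-\cosh(v_n+i\delta),\qquad\sin\phi=-i\sinh(v_n+i\delta),$$
and hence
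$$Z_n=Z_{-n-m}=-2\pi im\,\delta\sinh v_n+O(\delta^2).$$
For all other $l$ we have $|Z_l|\gg|l|$, so these terms contribute $O(1)$ to (12).

In (11), the quotient of hyperbolic sines is $e^{irv_n-r\delta}+O(e^{-\pi r})$ for $r\ge1$, and it is bounded for $r\le1$. By (5), the integral in (11) is $O(\delta^{-k-4/9})$. We conclude that
\begin{equation}\tag{13}
\sum_\kappa\beta(\kappa)e^{i\kappa v_n-\kappa\delta}
=c\,a_n\,i^{\,k-1/2}\delta^{-k-1/2}+O(\delta^{-k-4/9}),\qquad0<\delta\le1 .
\end{equation}
For $\delta\ge1$ the left side is $O(e^{-\delta})$. We combine (13) with
$$\kappa^{-k-1/2}e^{-\kappa\delta}=\frac1{\Gamma(k+\frac12)}\int_\delta^\infty(x-\delta)^{k-1/2}e^{-\kappa x}dx ,$$
and obtain
$$\sum_\kappa\beta(\kappa)\kappa^{-k-1/2}e^{i\kappa v_n-\kappa\delta}
=c\,a_n\,i^{\,k-1/2}\log(1/\delta)+O(1).$$

Take complex conjugates, recalling that $\beta(\kappa)$ is real, and multiply by $i^{-k-1/2}$. The power of $i$ on the right becomes $i^{-2k}=1$. The lemma now follows from (10), because $\sum|\beta(\kappa)|\kappa^{-k-3/2}$ converges by (4).\eop

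\noindent Remark. At $+v_n$ the power of $i$ would be $i^{-1}$, and the logarithm would drop out of the real part. This is why we use the mirror point.

\stmt{Lemma 4.}{\it The sequence $a_n$ takes both positive and negative values.}

\pf Suppose first that all $a_n$ vanish. Then $F_m(y)\ll y$ by (1). Also, by Lemma 2, the almost periodic function $\Re\sum C(\kappa)e^{i\kappa u}$ tends to zero, so all $\beta(\kappa)$ vanish. The Kontorovich--Lebedev inversion of (3) now gives
$$b(r)\eta_r(m)=\frac2{\pi^2}\,r\sinh(\pi r)\int_0^\infty F_m(y)K_{ir}(2\pi my)\,y^{-3/2}dy .$$
The right side is holomorphic for $|\Im r|<\frac12$, and $\eta_r(m)$ has only real zeros. Hence every zero of $\xi(2s)\xi(2-2s)$ is a zero of $\Lambda(s)$ of at least the same order. But by the Riemann--von Mangoldt formula [7, Theorem 5.8], these two functions have, respectively,
$$\frac{4T}\pi\log\frac T{\pi e}+O(\log T),\qquad\frac{4T}\pi\log\frac T{2\pi e}+O(\log T)$$
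zeros with $|\Im s|\le T$. This is a contradiction.

Thus some $a_n\ne0$. By Lemma 3, some $R(\kappa)\ne0$. By Lemma 1(iii), $S_m$ takes both signs, and so does $a_n$.\eop

\noindent{\it Proof of Theorem 1.}\ Fix a sign $\pm$, and by Lemma 4 fix $n$ with $\pm a_n>0$. Let $H$ be a large integer and $\delta=H^{-1/2}$. Then
$$\frac1\pi\int_{-\infty}^\infty P_H(u_n^*+v)\frac{\delta\,dv}{v^2+\delta^2}
=\Re\sum_\kappa R(\kappa)e^{i\kappa u_n^*-\kappa\delta-\kappa^2/(2H^2)} .$$
By (10), removing the Gaussian factor costs $O(\delta^{-3}H^{-2})=O(1)$. So by Lemma 3 the right side is $c\,a_n\log H+O(1)$. Also $P_H\ll H$, so the range $|v|>H$ contributes $O(1)$ on the left. Therefore there is a $u'\ll H$ with $\pm P_H(u')\gg\log H$.

Let $N\ll H^4$ be the number of $\kappa\le H^2$. By Dirichlet's theorem there is an integer $q$, $1\le q\le H^N$, such that for $\tau=q\,e^{4H^2}$ each of the $N$ numbers $\kappa\tau/2\pi$ lies within $1/H$ of an integer. By (10), the terms with $\kappa>H^2$ contribute $O(1)$ to $P_H$, and
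$$\sum_\kappa|R(\kappa)|e^{-\kappa^2/(2H^2)}\ll H .$$
Hence $P_H(u'+\tau)=P_H(u')+O(1)$.

Put $u=u'+\tau$, so that $\frac12e^{4H^2}\le u\le\exp(H^5)$. Lemma 1(ii) gives
$$\pm(f*G_H)(u)\gg\log H .$$
Since $f(v)\ll e^v$, the values of $f$ outside $[u/2,2u]$ contribute $O(1)$ to this convolution. So $\pm f(v)\gg\log H$ at some $v$ in that interval. For $X=e^v$ we have $\log\log\log X\le6\log H$, and $X\to\infty$ with $H$. This proves the theorem.\eop

\head{5. The mean square.}
Here the part of $F_m$ is played by
$$I(\theta)=\int_0^\infty F(ye^{i\theta})\frac{dy}y,\qquad0<\theta<\pi .$$
We evaluate it in two ways.

Let $U(s,r;\theta)$ be the solution of
\begin{equation}\tag{14}
U''+\Bigl(s^2+\frac{\frac14+r^2}{\sin^2\theta}\Bigr)U=0
\end{equation}
with $U=1$ and $U'=0$ at $\theta=\pi/2$. It is entire in $s$ and $r$. Writing the Laplacian in polar coordinates, we see that, for real $r$ and $\Re s>-\frac12$,
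\begin{equation}\tag{15}
2\int_0^\infty\sqrt{y\sin\theta}\,K_{ir}(2\pi y\sin\theta)\cos(2\pi y\cos\theta)\,y^{s-1}dy
=\gamma(s,r)U(s,r;\theta),
\end{equation}
where
$$\gamma(s,r)=\hf\pi^{-s-1/2}\,\Gamma\bigl(\tfrac14+\tfrac{s+ir}2\bigr)\Gamma\bigl(\tfrac14+\tfrac{s-ir}2\bigr).$$
Indeed both sides solve (14), with the same initial values. We write $U_r=U(0,r;\cdot)$ and $\gamma(r)=\gamma(0,r)$. Thus $\gamma(r)\asymp(1+r)^{-1/2}e^{-\pi r/2}$ for $r>0$.

The substitution $w=\log\tan(\theta/2)$ maps the strip $0<\Re\theta<\pi$ onto $|\Im w|<\pi/2$. With $U=\sqrt{\sin\theta}\;v(w)$, the equation (14) becomes
$$v(w)=\cos rw+(\tfrac14-s^2)\int_0^w\frac{\sin r(w-x)}{r\cosh^2x}\,v(x)\,dx .$$
We integrate along the segment, where $|\sin r(w-x)|\le r|w-x|e^{r|\Im(w-x)|}$ for $r>0$. Gronwall's inequality gives
\begin{equation}\tag{16}
U(s,r;\theta)\ll e^{r|\Im w|},\qquad r>0,
\end{equation}
for bounded $s$, locally uniformly in the strip. The bound is also uniform for $\theta=\delta+i\tau$ with $0<\delta\le1$ and fixed $\tau>0$. Indeed $w\to\log\tanh(\tau/2)+\pi i/2$ as $\delta\to0$, so the segments stay away from $\pm\pi i/2$.

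For $s=0$ and real $w$, the same equation gives $v(w)\ll1+|w|$ uniformly in $r$. On extending the integral to $-\infty$ we find that, for $0<\theta\le1$ and $r>0$,
\begin{equation}\tag{17}
U_r(\theta)=\theta^{1/2}\Bigl\{\Re\bigl(d(r)\theta^{-ir}\bigr)+O\bigl((r+r^{-1})\theta\bigr)\Bigr\},
\qquad|d(r)|=1+O(r^{-1}).
\end{equation}

\stmt{Lemma 5.}{\it There are real constants $B_0$, $B_1$ such that
$$I(\theta)=B_0+B_1\log\sin\theta+\sum_\kappa\alpha(\kappa)\gamma(\kappa)U_\kappa(\theta)
+\int_0^\infty b(r)|\zeta(\hf+ir)|^2\gamma(r)U_r(\theta)\,dr .$$
The right side is holomorphic for $0<\Re\theta<\pi$.}

\pf The ray joins two cusps, so $\int_0^\infty F(ye^{i\theta})y^{s-1}dy$ is entire in $s$. For large $\Re s$ we insert the Fourier expansion of $F$. The constant term gives $Q(s)(\sin\theta)^{-s}$, where $Q(s)=\Lambda(1+s)/\xi(2+2s)$. By (3) and (15), the other terms give
\begin{align*}
&\sum_jb_jL(\hf+s,u_j)\gamma(s,\kappa_j)U(s,\kappa_j;\theta)\\
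&\quad+\frac1{4\pi}\int_{-\infty}^\infty
\frac{\Lambda(\frac12+ir)\,\xi(\frac12+s+ir)\,\xi(\frac12+s-ir)}{\xi(1+2ir)\,\xi(1-2ir)}\,U(s,r;\theta)\,dr .
\end{align*}
The series is entire, by (4), (16) and the convexity bound. The integral is holomorphic for $\Re s>\frac12$.

To move $s$ across the line $\Re s=\frac12$, we indent the path slightly near $r=\pm\Im s$. This is allowed because $\zeta(1+it)\ne0$. In $|\Re s|<\frac12$ the continuation equals the same integral plus the contribution of the poles at $ir=\pm(\frac12-s)$. At these poles $U(s,r;\theta)=(\sin\theta)^s$, as (14) shows, and together they contribute $Q(-s)(\sin\theta)^s$.

Now $Q$ has a simple pole at $s=0$. Hence $Q(s)(\sin\theta)^{-s}+Q(-s)(\sin\theta)^s$ takes at $s=0$ a value of the form $B_0+B_1\log\sin\theta$. This proves the formula. The last assertion follows from (16).\eop

\stmt{Lemma 6.}{\it We have
$$I(\theta)=\int_0^\infty|L_V(\hf+it)|^2N_t(\theta)\,dt,$$
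where the integral is holomorphic for $0<\Re\theta<\pi$ and the kernel has these properties.

{\rm(i)} Let $0<\theta\le1$ and $y=\theta/2\pi$. Then $N_t(\theta)\ll\theta$ for $t\le1$, and
$$N_t(\theta)=\iota\,yW(ty)+O(\theta t^{-1}e^{-t\theta}),\qquad t\ge1 .$$

{\rm(ii)} Let $\theta=\delta+i\tau$ with $0<\delta\le1$ and fixed $\tau>0$. Then $N_t(\theta)\ll1$ for $t\le1$, and
$$N_t(\theta)=c\,(\sin\theta)^kt^{k-1}e^{-2t\theta}+O(t^{k-2}e^{-2t\delta}),\qquad t\ge1 .$$}

\pf We apply Parseval's formula to the Mellin transform of $y\mapsto\psi(ye^{i\theta})$, and combine $t$ with $-t$. The transform is computed termwise in a right half-plane and then continued. For the discrete series this gives
$$N_t(\theta)=2(2\pi)^{-k-1}(\sin\theta)^k\,|\Gamma(\tfrac k2+it)|^2\cosh t(\pi-2\theta),$$
and all the assertions follow from Stirling's formula.

For the principal series, (15) and its analogue with the sine give $N_t(\theta)=n_tY(\theta)^2$. Here $Y$ solves (14) with $(s,r)=(it,\nu)$. If $V$ is even, then $(Y,Y')=(1,0)$ at $\pi/2$ and $\pi n_t=|\gamma(it,\nu)|^2$. If $V$ is odd, then $(Y,Y')=(0,-t)$ at $\pi/2$ and $\pi n_t=|2\pi\gamma(1+it,\nu)/t|^2$. In both cases
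$$n_t=2t^{-1}e^{-\pi t}\bigl(1+O(t^{-1})\bigr),\qquad t\ge1 .$$
The bounds for $t\le1$ hold because $\theta=0$ is a regular singular point with the distinct exponents $\frac12\pm i\nu$. From now on $t\ge1$.

Compare (14) with $Y''=t^2Y$ along the segment from $\pi/2$ to $\theta$, as in the proof of (16). This shows that $Y(\theta)$ equals $\cosh t(\frac\pi2-\theta)$ or $\sinh t(\frac\pi2-\theta)$, with an error $O(t^{-1}e^{t|\pi/2-\Re\theta|})$. The estimate is locally uniform in the strip, and uniform in the range of (ii). This proves (ii) and the holomorphy.

For (i) we compare instead with
$$Y_1(\theta)=\sqrt\theta\,K_{i\nu}(t\theta),\qquad Y_2(\theta)=\sqrt\theta\,\Re I_{i\nu}(t\theta).$$
These solve the equation in which $\sin^2\theta$ is replaced by $\theta^2$, and their Wronskian is $1$. With $\sigma(\theta)=\min\{\theta,1/t\}^{1/2}$ we have $Y_1\ll\sigma e^{-t\theta}$ and $Y_2\ll\sigma e^{t\theta}$. As $\sin^{-2}\theta-\theta^{-2}$ is bounded on $(0,\pi/2]$, variation of constants gives
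$$Y(\theta)=A_1Y_1(\theta)+A_2Y_2(\theta)
+O\Bigl(\sigma(\theta)\int_\theta^{\pi/2}\sigma(x)e^{t(x-\theta)}|Y(x)|\,dx\Bigr).$$
For either parity, the initial values give
$$A_1=\sqrt{t/2\pi}\;e^{\pi t/2}\bigl(1+O(t^{-1})\bigr),\qquad A_2\ll\sqrt t\,e^{-\pi t/2}.$$
Since $\sigma^2\le1/t$, Gronwall's inequality yields $Y\ll\sqrt t\,e^{\pi t/2}\sigma e^{-t\theta}$. Inserting this bound, we get
$$Y(\theta)=\sqrt{t/2\pi}\;e^{\pi t/2}\bigl\{Y_1(\theta)+O(t^{-1}\theta^{1/2}e^{-t\theta})\bigr\},\qquad0<\theta\le1 .$$
This proves (i).\eop

There is a prime $p$ with $\lambda(p)\ne0$. Otherwise $\lambda$ would be bounded and supported on the squares, contrary to $\sum_{n\le x}\lambda(n)^2\asymp x$. We fix such a $p$.

\stmt{Lemma 7.}{\it For small $\delta>0$,
$$\Bigl|\int_1^\infty|L_V(\hf+it)|^2p^{-it}t^{k-1}e^{-2\delta t}dt\Bigr|\gg\delta^{-k}\log(1/\delta).$$}

\pf Let $L_\infty$ be the gamma factor of $L_V$. The approximate functional equation [7, Section 5.2] reads
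$$|L_V(\hf+it)|^2=2\sum_{l,n\ge1}\frac{\lambda(l)\lambda(n)}{\sqrt{ln}}\Bigl(\frac ln\Bigr)^{it}X_t(ln),$$
where
$$X_t(x)=\frac1{2\pi i}\int_{(1)}
\frac{L_\infty(\frac12+z+it)L_\infty(\frac12+z-it)}{|L_\infty(\frac12+it)|^2}\,e^{z^2}x^{-z}\frac{dz}z .$$
By Stirling's formula, $t^j\partial_t^jX_t(x)\ll(1+x/t^2)^{-A}$ for $t\ge1$ and any fixed $j$, $A$.

The Hecke relations give
$$\sum_{n\ge1}\lambda(n)\lambda(pn)n^{-s}=\frac{\lambda(p)}{1+p^{-s}}\,D(s).$$
Moving the contour to $\Re z=-\frac18$, we see that the terms with $l=pn$ contribute $c\,\lambda(p)\log t+O(1)$ to $|L_V(\frac12+it)|^2p^{-it}$.

We integrate the other terms against a smooth function $g$ supported in $[T,3T]$, with $g^{(j)}\ll T^{-j}$. By partial integration, the pair $(l,n)$ contributes
$$\ll T\,\frac{|\lambda(l)\lambda(n)|}{\sqrt{ln}}\Bigl(1+T\Bigl|\log\frac l{pn}\Bigr|\Bigr)^{-A}\Bigl(1+\frac{ln}{T^2}\Bigr)^{-A}.$$
The pairs with $|\log(l/pn)|>1$ give $O(1)$ in all. For the rest we use $|\lambda(l)\lambda(n)|\le\lambda(l)^2+\lambda(n)^2$ and sum over $l-pn\ne0$. They give
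$$\ll T\sum_{n\ge1}\frac{\lambda(n)^2}n\cdot\frac nT\Bigl(1+\frac nT\Bigr)^{-A}\ll T .$$

A smooth dyadic partition now shows that the integral in the lemma equals
$$c\,\lambda(p)\int_1^\infty t^{k-1}e^{-2\delta t}\log t\,dt+O\bigl(\delta^{-k}+\log(1/\delta)\bigr).$$
The main term has the order $\delta^{-k}\log(1/\delta)$ if $k>0$, and $\log^2(1/\delta)$ if $k=0$.\eop

\noindent{\it Proof of Theorem 2.}\ By analytic continuation, the expressions in Lemmas 5 and 6 agree in the whole strip. Take $\theta=\delta+\frac i2\log p$ with $\delta$ small. By Lemma 6(ii), Lemma 7 and (6),
\begin{equation}\tag{18}
|I(\theta)|\gg\delta^{-k}\log(1/\delta).
\end{equation}
Since $dw/d\theta=1/\sin\theta$, we have $|\Im w|\le\pi/2-c\delta$ at this point. So Lemma 5 and (16) give
$$I(\theta)\ll1+\sum_\kappa\frac{|\alpha(\kappa)|}{\sqrt\kappa}\,e^{-c\delta\kappa}
+\int_1^\infty\frac{|b(r)|\,|\zeta(\frac12+ir)|^2}{\sqrt r}\,e^{-c\delta r}dr .$$
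By (5) the integral is $O(\delta^{-k})$. If the series in (7) converged, the sum would be $O(\delta^{-k})$ as well, contrary to (18). This proves (7).

Now let $\theta=2\pi y$ be real and small. As $\widetilde W(1)\ne0$, there are real numbers $A$, $B$ such that, identically in $y$,
$$\iota\,y\int_0^\infty(A\log t+B)W(ty)\,dt=B_0+B_1\log(2\pi y).$$
On $[1,\infty)$ put $d\mu(t)=(|L_V(\frac12+it)|^2-A\log t-B)\,dt$. Lemma 6(i) and (6) give
$$\iota\,y\int W(ty)\,d\mu(t)=I(\theta)-B_0-B_1\log\sin\theta+O(y\log^2y).$$
We insert Lemma 5 and (17). By the Riemann--Lebesgue lemma, the continuous spectrum contributes $o(y^{1/2})$. Hence (9) holds with
$$C(\kappa)=\iota^{-1}(2\pi)^{1/2-i\kappa}\alpha(\kappa)\gamma(\kappa)d(\kappa).$$
By (2) and (17), $|R(\kappa)|\asymp\kappa^{-k-1/2}|\alpha(\kappa)|$ for large $\kappa$. Thus (7) says that $\sum|R(\kappa)|=\infty$.

By Lemma 1(i), $f*G_1$ is bounded as $u\to\infty$. In view of (6), this forces $\int_0^T(A\log t+B)dt$ to be the main term of (6). So $\mu([1,T])=E_V(T)+O(1)$, and Lemma 1(iii) gives (8). In particular $E_V(T)=\Omega_\pm(T^{1/2})$.

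Finally, suppose that the $\kappa$ are linearly independent. By Lemma 1(i) and Kronecker's theorem,
$$\limsup_{u\to\infty}\,(\pm f(u))\ge\limsup_{u\to\infty}\,(\pm P_H(u))=\sum_\kappa|R(\kappa)|e^{-\kappa^2/(2H^2)}$$
for every $H$. The right side tends to infinity with $H$.\eop

\head{Concluding remark.}
In Section 4, the Laplace transform of the left side of (9) is $\widetilde W(\frac12+z)\sum a_nn^{-1/2-z}$. Hence $\sum a_nn^{-s}$ is singular at $\frac12\pm i\kappa$ whenever $\beta(\kappa)\ne0$. By Lemmas 3 and 4 this happens for infinitely many $\kappa$. So the half-plane of regularity found in [2] and [17] is the exact one, for every $V$ and every $m$.

One expects $E_V(T)T^{-1/2}$ to be unbounded without any hypothesis, and we have not proved this. In Lemma 2 the factor $\Gamma(i\kappa)$ cancels the phase $\kappa\log\kappa$ of $\widetilde W(\frac12+i\kappa)$. For the mean square this phase remains in $R(\kappa)$, and so the singularity (18) does not lead to large values of $P_H$. Our argument also leaves the upper bound in (6) unchanged.

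\bigskip
\begin{center}{\bf References}\end{center}
{\small
\begin{itemize}
\item[{[1]}] Bernstein, J., and Reznikov, A.: Analytic continuation of representations and estimates of automorphic forms. Ann.\ of Math., {\bf 150}, 329--352 (1999).
\item[{[2]}] Blomer, V., and Harcos, G.: The spectral decomposition of shifted convolution sums. Duke Math.\ J., {\bf 144}, 321--339 (2008).
\item[{[3]}] Blomer, V., Jana, S., and Nelson, P.D.: Local integral transforms and global spectral decomposition. arXiv:2404.10692.
\item[{[4]}] Good, A.: Cusp forms and eigenfunctions of the Laplacian. Math.\ Ann., {\bf 255}, 523--548 (1981).
\item[{[5]}] Good, A.: The square mean of Dirichlet series associated with cusp forms. Mathematika, {\bf 29}, 278--295 (1982).
\item[{[6]}] Ivi\'c, A., and Motohashi, Y.: A note on the mean value of the zeta and $L$-functions.\ VII. Proc.\ Japan Acad., {\bf 66A}, 150--152 (1990).
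\item[{[7]}] Iwaniec, H., and Kowalski, E.: Analytic Number Theory. Amer.\ Math.\ Soc., Providence (2004).
\item[{[8]}] Jutila, M.: The additive divisor problem and its analogs for Fourier coefficients of cusp forms.\ I. Math.\ Z., {\bf 223}, 435--461 (1996).
\item[{[9]}] Jutila, M.: Mean values of Dirichlet series via Laplace transforms. In: Analytic Number Theory (Kyoto 1996), Cambridge Univ.\ Press, Cambridge, pp.\ 169--207 (1997).
\item[{[10]}] Kaczorowski, J., and Szyd\l o, B.: Some $\Omega$-results related to the fourth power moment of the Riemann zeta-function and to the additive divisor problem. J. Th\'eor.\ Nombres Bordeaux, {\bf 9}, 41--50 (1997).
\item[{[11]}] Kaczorowski, J., and Wiertelak, K.: $\Omega$-estimates for a class of arithmetic error terms. Math.\ Proc.\ Cambridge Philos.\ Soc., {\bf 142}, 385--394 (2007).
\item[{[12]}] Littlewood, J.E.: Sur la distribution des nombres premiers. C. R. Acad.\ Sci.\ Paris, {\bf 158}, 1869--1872 (1914).
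\item[{[13]}] Motohashi, Y.: The binary additive divisor problem. Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4), {\bf 27}, 529--572 (1994).
\item[{[14]}] Motohashi, Y.: The mean square of Hecke $L$-series attached to holomorphic cusp-forms. RIMS Kokyuroku, {\bf 886}, 214--227 (1994).
\item[{[15]}] Motohashi, Y.: Spectral Theory of the Riemann Zeta-Function. Cambridge Univ.\ Press, Cambridge (1997).
\item[{[16]}] Motohashi, Y.: A note on the mean value of the zeta and $L$-functions.\ XIV. Proc.\ Japan Acad., {\bf 80A}, 28--33 (2004).
\item[{[17]}] Motohashi, Y.: A note on the mean value of the zeta and $L$-functions.\ XV. arXiv:math/0703571.
\item[{[18]}] Phillips, R., and Rudnick, Z.: The circle problem in the hyperbolic plane. J. Funct.\ Anal., {\bf 121}, 78--116 (1994).
\item[{[19]}] Reznikov, A.: Rankin--Selberg without unfolding and bounds for spherical Fourier coefficients of Maass forms. J. Amer.\ Math.\ Soc., {\bf 21}, 439--477 (2008).
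\item[{[20]}] Sarnak, P.: Integrals of products of eigenfunctions. Internat.\ Math.\ Res.\ Notices, 251--260 (1994).
\end{itemize}}

\end{document}
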